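\documentclass[10pt,a4paper]{article}
\usepackage{amsmath, amssymb, bm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\qed}{\hfill \ensuremath{\square}}
\newcommand{\pf}{\noindent {\sl Proof}. \ }
\newcommand{\p}{\partial}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Bx}{{\bf x}}
\newcommand{\By}{{\bf y}}
\newcommand{\Ba}{{\bf a}}
\newcommand{\Bb}{{\bf b}}
\newcommand{\Be}{{\bf e}}
\newcommand{\Bh}{{\bf h}}
\newcommand{\Bj}{{\bf j}}
\newcommand{\Bm}{{\bf m}}
\newcommand{\Bp}{{\bf p}}
\newcommand{\Bq}{{\bf q}}
\newcommand{\Bu}{{\bf u}}
\newcommand{\BE}{{\bf E}}
\newcommand{\BH}{{\bf H}}
\newcommand{\BI}{{\bf I}}
\newcommand{\BJ}{{\bf J}}
\newcommand{\BW}{{\bf W}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Gd}{\delta}
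\newcommand{\Gs}{\sigma}
\newcommand{\Go}{\omega}
\newcommand{\GO}{\Omega}
\newcommand{\BGe}{\bm{\epsilon}}
\newcommand{\BGm}{\bm{\mu}}
\newcommand{\wBx}{\widehat{\Bx}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\title{Exact isotropic transformation optics for three-dimensional manifolds using a folded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If the permittivity and permeability of a body are suitably chosen, then
electromagnetic waves behave as if space were curved, or even had a
different topology. The known exact designs in three dimensions are in
general anisotropic, and those that change the topology are also singular.
We show that neither feature is needed once negative parameters are allowed.
For any $n>1$, every orientable Riemannian three-manifold with one Euclidean
end is reproduced exactly, for the full Maxwell equations, by a bounded shell
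made of the two homogeneous isotropic materials $\epsilon=\mu=n$ and
$\epsilon=\mu=-n$. Orientability is necessary. The arrangement of the
materials does not depend on the frequency, and a loss $\Gd$ causes an error
$O(\Gd)$ whatever passive object the shell encloses. The shell is obtained
from a geometry that is folded on all scales and has additional sheets
carrying fields of their own.
\end{abstract}

\section{Introduction}

If the permittivity and the permeability of a medium are both equal to
$\sqrt{\det g}\,g^{-1}$, then light propagates in it as if space had the
Riemannian metric $g$. This is the principle of transformation optics. We ask
which geometries can be imitated when the medium has to be isotropic and
nonsingular. To state the question, let $(M,g)$ be a smooth connected
Riemannian three-manifold without boundary which has one Euclidean end. By
this we mean that the complement of some compact subset of $M$ is identified
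isometrically with $\{\Bx\in\Rbb^3: |\Bx|>R_0\}$. Given a frequency $\Go>0$
and a current $\BJ\in L^2$ with compact support in the end, let the one-forms
$\CE$ and $\CH$ solve
\beq\label{manifold}
d\CE=i\Go *\CH,\qquad d\CH=-i\Go *\CE+*\BJ\qquad\mbox{on } M,
\eeq
and be outgoing, that is, satisfy the Silver--M\"uller radiation condition.
Here $*$ is the Hodge operator of $g$, and in Euclidean regions we identify
one-forms with vector fields. If $M$ is not orientable, $\CH$ is a twisted
form. By the standard scattering theory of compactly supported perturbations
(see, for example, \cite{CK, Melrose}), this problem has a unique solution.
The solution is smooth off the support of $\BJ$, and there its derivatives
are locally bounded by multiples of $\|\BJ\|_{L^2}$.

We compare \eqref{manifold} with the problem
\beq\label{maxwell}
\curl\BE=i\Go\BGm\BH,\qquad \curl\BH=-i\Go\BGe\BE+\BJ\qquad\mbox{in }\Rbb^3,
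\eeq
where $\BGe$ and $\BGm$ are bounded measurable matrices which equal the
identity $\BI$ outside a ball $B_{r_e}$ with $r_e>R_0$. Solutions of
\eqref{maxwell} are always understood to be outgoing and to belong to
$H_{\rm loc}(\curl,\Rbb^3)$. The medium is called passive if
$\Im(\BGe\xi\cdot\overline\xi)\ge0$ and $\Im(\BGm\xi\cdot\overline\xi)\ge0$
for all $\xi\in\mathbb{C}^3$. We say that it \emph{reproduces} $(M,g)$ if,
for every $\BJ$ supported in $|\Bx|>r_e$, problem \eqref{maxwell} is solvable
and all of its solutions satisfy
\beq\label{same}
(\BE,\BH)=(\CE,\CH)\qquad\mbox{in } |\Bx|>r_e .
\eeq
The problem of exact isotropic transformation optics is to achieve
\eqref{same} with scalar parameters whose moduli are bounded above and away
from zero.

The exact designs in the literature do not meet these requirements. The
invisibility cloaks of \cite{GLU, PSS, GKLU1} are anisotropic and singular,
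and so is the electromagnetic wormhole of Greenleaf, Kurylev, Lassas and
Uhlmann \cite{GKLU2}, for which $M$ is $\Rbb^3$ with a handle attached. For
the Helmholtz equation, Balehowsky, Lassas, Pankka and Sirvi\"o \cite{BLPS}
combined such constructions with surgery on links in order to model arbitrary
closed orientable three-manifolds by anisotropic media. In the plane one can
avoid anisotropy by using conformal maps \cite{Leonhardt}, but in space
Liouville's theorem leaves only the M\"obius maps. In fact, for smooth
positive media with scalar impedance, boundary measurements at all
frequencies determine the manifold up to isometry \cite{KLS}. So within that
class a medium in $\Rbb^3$ cannot imitate a handle, and an isotropic one
cannot imitate a metric which is not conformally flat.

Much work has therefore gone into approximations. The singularity can be
regularized \cite{KOVW, BLZ}, and the anisotropy can then be replaced by a
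fine isotropic microstructure, as in \cite{GKLU3} for scalar waves, in
\cite{GT} for the Maxwell equations, and recently in \cite{GL} for
conductivity. In these schemes the contrast of the materials grows as the
error decreases. See also \cite{GFM} on the gap between an exact optical
wormhole and a finite device. Ochiai, Leonhardt and Nacher \cite{OLN}
suggested, on the basis of a two-dimensional ray design, that negative
refraction might make perfect isotropic devices possible. For waves, Nguyen
\cite{Nguyen17, Nguyen19} proved that suitable negative-index shells hide
adjacent objects of small size or small cross-section as the loss tends to
zero. To our knowledge it has remained open whether any nonsingular medium
reproduces a wormhole exactly, and whether an isotropic one can reproduce a
general metric.

In this paper we answer both questions affirmatively, using only two
homogeneous materials. Let $n>1$, let $D=B_{r_i}$ be the core and
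$\GO=\{r_i<|\Bx|<r_e\}$ the shell, and let $\Gs:\GO\to\{n,-n\}$ be
measurable. For a loss parameter $\Gd\ge0$ put
\beq\label{device}
(\BGe,\BGm)=
\begin{cases}
(\BI,\BI), & |\Bx|>r_e,\\
\big((\Gs+i\Gd)\BI,\,(\Gs+i\Gd)\BI\big), & \Bx\in\GO,\\
(\BGe_c,\BGm_c), & \Bx\in D.
\end{cases}
\eeq
The \emph{content} $(\BGe_c,\BGm_c)$ of the core may be any bounded
measurable passive medium whose Hermitian parts are uniformly positive
definite.

The function $\Gs$ is designed by unfolding a folded geometry. We take this
method from Ammari, Ciraolo, Kang, Lee and Milton \cite{ACKLM}, who solve a
simple equation on overlapping sheets, keep a separate field on each sheet,
and read the material off the unfolding map. Their aim is anomalous localized
resonance, and their shell is anisotropic. Folded geometries go back to
Leonhardt and Philbin \cite{LP}, and the use of separate fields to
\cite{MNMCJ}. The corner lenses of Pendry and Ramakrishna \cite{PR} are early
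examples with several folds.

We use folds in two ways. First, with infinitely many folds a map can be made
a similarity almost everywhere, and then the unfolded medium is isotropic.
The existence of such maps is due to Gromov \cite[\S2.4.11]{Gromov}; see also
\cite{DMP, KSS}. Second, folds overcome a topological obstruction. A map of
degree one is onto on fundamental groups, so no continuous map $\Rbb^3\to M$
is the identity on the end unless $M$ is simply connected. We therefore
attach further sheets to $M$ along closed curves. The fields on these sheets
need to agree with $(\CE,\CH)$ only along the curves, and this can be
arranged at every frequency.

Our main result reads as follows.

\begin{thm}\label{mainthm}
Let $(M,g)$ have one Euclidean end, and let $n>1$ and $r_i>0$.
\begin{itemize}
\item[(i)] If $M$ is orientable, then there are $r_e$ and a measurable
$\Gs:\GO\to\{n,-n\}$ such that the medium \eqref{device} with $\Gd=0$
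reproduces $(M,g)$ at every frequency $\Go>0$ and for every content. For each
$\BJ$ there is a solution which is bounded in $\GO$ and vanishes in $D$.

\item[(ii)] For this $\Gs$ and every $\Gd>0$, problem \eqref{maxwell} has a
solution $(\BE_\Gd,\BH_\Gd)$, which is unique outside $D$. If $K$ is a
compact subset of $\{|\Bx|>r_e\}$ containing the support of $\BJ$, then
\beq\label{rate}
\|(\BE_\Gd,\BH_\Gd)-(\CE,\CH)\|_{L^2(K)}\le C\Gd\|\BJ\|_{L^2},\qquad
\|(\BE_\Gd,\BH_\Gd)\|_{L^2(\GO)}\le C\|\BJ\|_{L^2}.
\eeq
More generally, if $\Gs+i\Gd$ is replaced by any $\tau\in L^\infty(\GO)$ with
$\Im\tau\ge\Gd$, then there is a solution, unique outside $D$, and
\beq\label{robust}
\|(\BE,\BH)-(\CE,\CH)\|_{L^2(K)}\le
\frac{C}{\Gd}\,\|\tau-\Gs\|_{L^2(\GO)}^2\,\|\BJ\|_{L^2}.
\eeq
The constant $C$ does not depend on $\Gd$, $\tau$, $\BJ$ or the content.

\item[(iii)] If $M$ is not orientable, then for every $\Go>0$ and $r_e>R_0$
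there is a current $\BJ$ supported in $|\Bx|>r_e$ such that $(\CE,\CH)$ is
not a limit in $L^2_{\rm loc}(|\Bx|>r_e)$ of solutions of \eqref{maxwell} for
passive media with $\BGe=\BGm$.
\end{itemize}
\end{thm}

Thus the two materials reproduce $(M,g)$ if and only if $M$ is orientable.
When $M$ has a handle, we obtain an exact wormhole which is isotropic and
nonsingular and needs no lining. When $M=\Rbb^3$, we obtain an isotropic
substitute for every smooth positive definite medium with $\BGe=\BGm$. If
moreover $g$ is Euclidean, the shell is a perfect cloak. By \eqref{rate}, the
power dissipated in the shell is $O(\Gd)$, so sources outside the shell do
not excite anomalous resonance.

Two limitations should be kept in mind. The function $\Gs$ is only
measurable, and its construction is not explicit. However, for each $\Gd$ it
can be approximated within $\Gd$ in $L^2(\GO)$ by a function with values
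$\pm n$ which is constant on the cubes of a grid. By \eqref{robust}, the
resulting structure of finitely many blocks still has error $O(\Gd)$, with
$n$ fixed. Also, real negative-index materials are dispersive. Although one
pattern serves all frequencies, a given pair of materials will take the
values $\pm n$ only at isolated frequencies. There is thus no conflict with
bandwidth bounds such as those of \cite{CMW}.

The construction also applies to the conductivity equation. Let $B$ be the
unit ball of $\Rbb^3$, and let $(N,g)$ be a smooth compact connected
orientable Riemannian three-manifold whose boundary is identified with $\p B$
by a diffeomorphism. Denote by $\Lambda_g$ its Dirichlet-to-Neumann map. This
setting includes every smooth anisotropic conductivity $\gamma$ on
$\overline B$, for which $g=(\det\gamma)\gamma^{-1}$. Denote by
$\Lambda_{\Gs+i\Gd}$ the Dirichlet-to-Neumann map of
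$\nabla\cdot(\Gs+i\Gd)\nabla$ in $B$.

\begin{thm}\label{condthm}
For every sufficiently large $n$ there is a measurable $\Gs:B\to\{n,-n\}$
such that, for all $\Gd>0$,
\[
\|\Lambda_{\Gs+i\Gd}-\Lambda_g\|_{H^{1/2}(\p B)\to H^{-1/2}(\p B)}\le C\Gd .
\]
\end{thm}

The lemma on folding maps is proved in Appendix A, and the solvability of the
lossy problem in Appendix B.

\section{Proof of Theorem \ref{mainthm}}\label{sec:proof}

Suppose first that $M$ is orientable, and give it the orientation of its end.
We begin by describing the folded geometry.

Fix $R_1>R_0$. The Lickorish--Wallace theorem \cite{Lickorish, Wallace}
states that every closed connected oriented three-manifold is obtained from
$S^3$ by integral surgery on a link, up to an orientation-preserving
diffeomorphism. We apply it to $M\cup\{\infty\}$ and place the link in
$B_{R_1}\setminus\{0\}$. Two orientation-preserving embeddings of a closed
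ball in a connected oriented manifold differ by a diffeomorphism of that
manifold \cite{Palais}. So we may assume that the identification with
$M\cup\{\infty\}$ is the identity on the ball
$\{|\Bx|\ge R_1\}\cup\{\infty\}$.

Concretely, there are disjoint tubes in $B_{R_1}\setminus\{0\}$, numbered
$j=1,\dots,\ell$, each with smooth coordinates $(z,s)$, where
$z=\rho e^{i\theta}$, $\rho\le2$ and $s\in\Rbb/2\pi\mathbb{Z}$. Let
$\Sigma_j$ be the part $\rho<1$ of the $j$th tube. Then $M$ is obtained from
$\Rbb^3$ by removing each $\overline{\Sigma_j}$ and attaching the product of
a circle and an open unit disk by the map
\[
(\rho e^{i\theta},s)\mapsto\big(\theta,(\rho-1)e^{is}\big),\qquad 1<\rho<2.
\]
Let $\gamma_j(\theta)=(\theta,0)$ be the central curve of the attached piece.
Since the formula is smooth up to $\rho=1$, we obtain a map
\beq\label{F0}
F_0:\Rbb^3\setminus\bigcup_j\Sigma_j\to M,\qquad
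F_0=\gamma_j(\theta)\ \mbox{ on }\p\Sigma_j,\qquad
F_0(\Bx)=\Bx\ \mbox{ for }|\Bx|\ge R_1,
\eeq
which is smooth up to the boundary and is a diffeomorphism from the interior
onto $M\setminus\bigcup_j\gamma_j$.

Let $Z_j$ be a copy of the Euclidean cylinder
$\{\By\in\Rbb^3:y_1^2+y_2^2\le1\}$, and let
$c(\theta)=(\cos\theta,\sin\theta,0)$. Define
\beq\label{Fj}
F_j:\overline{\Sigma_j}\to Z_j,\qquad
F_j(z,s)=\big(z,\,(1-|z|^2)\sin s\big).
\eeq
This map folds the solid torus in two sheets onto a lens with rim $c$. It is
a local diffeomorphism in $\Sigma_j$ off the two disks $\cos s=0$, and
$F_j=c(\theta)$ on $\p\Sigma_j$. Let $X$ be the union of $M$ and the $Z_j$ in
which $\gamma_j(\theta)\in M$ is identified with $c(\theta)\in Z_j$. We write
$g$ and $*$ for the metric and the Hodge operator on each piece of $X$. The
maps \eqref{F0} and \eqref{Fj} together form a continuous map
$\widetilde F:\Rbb^3\to X$. Let $L\ge1$ be a bound for the operator norms of
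their differentials.

Next we open the core and reduce the norm of the differential. Put
$r_1=r_i+LR_1$, and choose $r_e>r_1$ so large that $(r_e-R_1)/(r_e-r_1)<n$.
Let $\Psi(\Bx)=\lambda(|\Bx|)\wBx$, where $\wBx=\Bx/|\Bx|$ and
\[
\lambda(r)=
\begin{cases}
0, & r\le r_i,\\
(r-r_i)/L, & r_i\le r\le r_1,\\
R_1+\dfrac{r_e-R_1}{r_e-r_1}(r-r_1), & r_1\le r\le r_e,\\
r, & r\ge r_e,
\end{cases}
\]
and set $F=\widetilde F\circ\Psi$. The singular values of $\nabla\Psi$ are
$\lambda'$ and $\lambda/r$. They are at most $1/L$ for $r_i<r<r_1$. They are
less than $n$ for $r_1<r<r_e$, where $F=\Psi$.

Let $G$ be the open set obtained from $\GO$ by deleting the sphere
$|\Bx|=r_1$ and the preimages under $\Psi$ of the tori $\p\Sigma_j$ and of
the disks $\cos s=0$ in $\Sigma_j$. It has full measure in $\GO$. On $G$ the
map $F$ is a local diffeomorphism, and the matrix $A$ of the metric
$n^{-2}F^*g$ is smooth and satisfies $0<A<\BI$.

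Write $G$ as a locally finite union of closed cubes $Q_1,Q_2,\dots$ with
disjoint interiors such that
\beq\label{whitney}
\operatorname{diam}Q_m\le\tfrac14\operatorname{dist}(Q_m,\p G).
\eeq
By Lemma \ref{foldlem}, for each $m$ there is a Lipschitz map
$\phi:Q_m\to Q_m$ which is the identity on $\p Q_m$ and satisfies
$\nabla\phi^tA(\phi)\nabla\phi=\BI$ almost everywhere. Let $\phi$ be the
identity outside $G$, and define the folding map by $\Phi=F\circ\phi$. It is
constant in $D$, it is the identity in $|\Bx|\ge r_e$, and
\beq\label{similar}
\Phi^*g=n^2\BI\qquad\mbox{a.e. in }\GO.
\eeq
We define
\beq\label{sigma}
\Gs=n\operatorname{sgn}\det\nabla\Phi\qquad\mbox{in }\GO,
\eeq
the sign being taken with respect to the orientations of $M$ and the $Z_j$.
A similarity of ratio $n$ multiplies the lengths of one-forms by $n$ and
those of two-forms by $n^2$, and $*$ changes sign with the orientation. Hence
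for every one-form $\alpha$,
\beq\label{hodge}
|\Phi^*\alpha|=n\,|\alpha|_g\circ\Phi,\qquad
\Phi^*(*\alpha)=\Gs*(\Phi^*\alpha)\qquad\mbox{a.e. in }\GO,
\eeq
where the last $*$ is the Euclidean one.

By a \emph{form on $X$} we mean a collection $\alpha$ of smooth forms of the
same degree, $\alpha_0$ on $M$ and $\alpha_j$ on $Z_j$, such that
\beq\label{match}
c^*\alpha_j=\gamma_j^*\alpha_0,\qquad j=1,\dots,\ell.
\eeq
This condition is empty in degrees two and three. We claim that every form on
$X$ satisfies
\beq\label{commute}
d(\Phi^*\alpha)=\Phi^*(d\alpha)\qquad\mbox{in the sense of distributions on }\Rbb^3.
\eeq
To see this, let $\Phi_m$ be equal to $\Phi$ on $Q_1\cup\dots\cup Q_m$ and to
$F$ elsewhere. Away from the tori $\Psi^{-1}(\p\Sigma_j)$, the map $\Phi_m$
is locally a Lipschitz map into one piece of $X$, and pull-back by a
Lipschitz map commutes with $d$. Near the $j$th torus we have $\Phi_m=F$, so
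$\Phi_m^*\alpha$ is smooth up to the torus from either side. By \eqref{F0}
and \eqref{Fj}, its two tangential traces are the pull-backs of
$\gamma_j^*\alpha_0$ and $c^*\alpha_j$ under the coordinate
$\theta\circ\Psi$. They agree by \eqref{match}. So \eqref{commute} holds for
$\Phi_m$. The differentials of the $\Phi_m$ are bounded by $n$, and therefore
$\Phi_m^*\alpha\to\Phi^*\alpha$ and $\Phi_m^*d\alpha\to\Phi^*d\alpha$ locally
boundedly and almost everywhere. This proves \eqref{commute}.

We also record the energy identity. Suppose that $(\Be,\Bh)$ is outgoing and
\beq\label{forced}
\curl\Be=i\Go(\BGm\Bh+\Bm),\qquad\curl\Bh=-i\Go(\BGe\Be+\Bp),
\eeq
where $\Bp,\Bm\in L^2$ vanish outside $B_{r_e}$. Integrating
$\nabla\cdot(\Be\times\overline\Bh)$ over $B_R$ with $R>r_e$, we get
\beq\label{poynting}
0\le\Re\int_{\p B_R}(\Be\times\overline\Bh)\cdot\wBx
=-\Go\,\Im\int_{B_{r_e}}\big(\BGe\Be\cdot\overline\Be+\BGm\Bh\cdot\overline\Bh
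+\Bp\cdot\overline\Be+\Bm\cdot\overline\Bh\big).
\eeq
If the flux is zero, then $\Be=\Bh=0$ in $|\Bx|>r_e$ by Rellich's lemma
\cite[Chapter 6]{CK}. Hence:
\begin{quote}
{\rm [U]}: In a passive medium, a solution of \eqref{maxwell} with $\BJ=0$
vanishes in $|\Bx|>r_e$. It also vanishes in $\GO$ if
$\BGe=\BGm=\tau\BI$ there with $\Im\tau\ge\Gd>0$.
\end{quote}

\medskip
\noindent (i) Let $\Go>0$, and let $\BJ$ be supported in a compact set
$K\subset\{|\Bx|>r_e\}$. We first construct the fields on the sheets $Z_j$.
Write
\[
\gamma_j^*\CE=f_j(\theta)\,d\theta,\qquad
\gamma_j^*\CH=\tilde f_j(\theta)\,d\theta .
\]
Let $v_j$ and $\tilde v_j$ solve $\Delta v=v$ in the unit disk, with the
Neumann data $\p_\rho v_j=-f_j$ and $\p_\rho\tilde v_j=-\tilde f_j$. These
problems are uniquely solvable, and the solutions are smooth up to the
boundary. With $\beta=\sqrt{\Go^2+1}$, put
\[
\Ba_j(\By)=(\p_2v_j,\,-\p_1v_j,\,0)\cos\beta y_3,
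\]
and define $\tilde\Ba_j$ from $\tilde v_j$ in the same way. These fields are
divergence free and satisfy $(\Delta+\Go^2)\Ba=0$, so
$\curl\curl\Ba=\Go^2\Ba$. It follows that
\beq\label{lensfield}
\CE_j=\Ba_j-\frac1{i\Go}\curl\tilde\Ba_j,\qquad
\CH_j=\tilde\Ba_j+\frac1{i\Go}\curl\Ba_j
\eeq
satisfy $\curl\CE_j=i\Go\CH_j$ and $\curl\CH_j=-i\Go\CE_j$ in $Z_j$.

The first two components of $\curl\Ba_j$ and $\curl\tilde\Ba_j$ contain the
factor $\sin\beta y_3$, so they vanish on $c$. Also
$\Ba_j\cdot c'=-\p_\rho v_j=f_j$ and $\tilde\Ba_j\cdot c'=\tilde f_j$ on $c$.
Thus \eqref{match} holds, and \eqref{lensfield} extends $\CE$ and $\CH$ to
forms on $X$, which we denote by the same letters. (They may fail to be
smooth on $K$. This is harmless, since $\Phi$ is the identity near $K$.)

Now set
\[
\Bu_0=(\BE_0,\BH_0)=(\Phi^*\CE,\,\Phi^*\CH).
\]
This field vanishes in $D$ and equals $(\CE,\CH)$ in $|\Bx|>r_e$. By
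\eqref{commute} and \eqref{hodge}, it solves \eqref{maxwell} for the medium
\eqref{device} with $\Gd=0$, whatever the content is. The set $\Phi(\GO)$
lies in the compact set $F(\overline\GO)$, which does not meet $K$. So
\eqref{hodge} and elliptic estimates for $\CE$, $\CH$, $v_j$ and $\tilde v_j$
give
\beq\label{supbound}
\|\Bu_0\|_{L^\infty(\GO)}\le C\|\BJ\|_{L^2},
\eeq
with $C$ independent of the content. By [U], every other solution agrees with
$\Bu_0$ in $|\Bx|>r_e$. Since $\Phi$ was chosen independently of $\Go$, this
proves (i).

\medskip
\noindent (ii) We treat a general $\tau$. A solution $\Bu=(\BE,\BH)$ exists
by Appendix B, and it is unique outside $D$ by [U]. Let $w=\tau-\Gs$ in $\GO$
and $w=0$ elsewhere, and let $\|\cdot\|$ denote the norm of $L^2(\GO)$. The
difference $(\Be,\Bh)=\Bu-\Bu_0$ satisfies \eqref{forced} with
$(\Bp,\Bm)=w\Bu_0$. Since the content is passive and $\Im\tau\ge\Gd$, the
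identity \eqref{poynting} gives
\beq\label{inner}
\Gd\,\|\Bu-\Bu_0\|\le\|w\Bu_0\|.
\eeq
(A lossless solution is used in a similar way in \cite{Nguyen15}.)

To estimate the exterior field we use reciprocity. Let $K'$ be a compact
neighborhood of $K$ in $\{|\Bx|>r_e\}$, let $\BJ'\in L^2(K')$, and let
$\Bu_0'=(\BE_0',\BH_0')$ be the solution constructed in (i) for $\BJ'$. If
$(\BGe_0,\BGm_0)$ is the medium \eqref{device} with $\Gd=0$, then
\[
\curl\Be=i\Go(\BGm_0\Bh+w\BH),\qquad \curl\Bh=-i\Go(\BGe_0\Be+w\BE).
\]
Outside $D$ the matrices $\BGe_0$ and $\BGm_0$ are scalar, and in $D$ we have
$\Bu_0'=0$. Therefore
\[
\nabla\cdot(\Be\times\BH_0'-\BE_0'\times\Bh)
=i\Go w\,(\BH\cdot\BH_0'-\BE\cdot\BE_0')-\Be\cdot\BJ'.
\]
Both fields are outgoing, so the flux of the left-hand side through $\p B_R$
tends to zero as $R\to\infty$. We obtain
\[
\int\Be\cdot\BJ'=i\Go\int_\GO w\,(\BH\cdot\BH_0'-\BE\cdot\BE_0').
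\]
Since $|w|\ge\Gd$ in $\GO$, it follows from \eqref{inner} that
$\|\Bu\|\le2\Gd^{-1}\|w\Bu_0\|$. Using \eqref{supbound} for $\Bu_0$ and
$\Bu_0'$, we find
\[
\Big|\int\Be\cdot\BJ'\Big|\le\frac{2\Go}{\Gd}\|w\Bu_0\|\,\|w\Bu_0'\|
\le\frac C\Gd\|w\|^2\,\|\BJ\|_{L^2}\|\BJ'\|_{L^2}.
\]
This bounds $\Be$ in $L^2(K')$. In $|\Bx|>r_e$ we have $(\Delta+\Go^2)\Be=0$
and $\Bh=(i\Go)^{-1}\curl\Be$, so interior estimates give the same bound for
$\Bh$ in $L^2(K)$. This proves \eqref{robust}. For $w=i\Gd$ it is the first
estimate in \eqref{rate}. The second one follows from \eqref{supbound},
because in this case $\|\Bu\|\le2\|\Bu_0\|$.

\medskip
\noindent (iii) Suppose now that $M$ is not orientable. Let $K$ be a closed
ball in $|\Bx|>r_e$, and let $\eta\ge0$ be a nonzero smooth function
supported in its interior. The field $\Bb=(\sin\Go x_3,\cos\Go x_3,0)$
satisfies $\curl\Bb=\Go\Bb$. We take
\[
\BJ=(\curl+\Go)(\eta\Bb).
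\]
Let $(\BE,\BH)$ solve \eqref{maxwell} in a passive medium with $\BGe=\BGm$.
Then $\BW=\BE-i\BH+i\eta\Bb$ satisfies $\curl\BW=-\Go\BGe\BW$, so
$(\BW,i\BW)$ solves \eqref{maxwell} with zero current. It is outgoing, since
outside $K$ it equals $(\BE,\BH)-i(\BH,-\BE)$. By [U], we have $\BE=i\BH$ in
$\{|\Bx|>r_e\}\setminus K$.

Assume that $(\CE,\CH)$ is a limit of such fields. Then $\CE=i\CH$ in the
same set. The manifold $M\setminus K$ is connected and not orientable, so its
orientation cover is connected. On this cover $\CE$ and $\CH$ are ordinary
one-forms, and both solve the eigenvalue equation of the Hodge Laplacian with
eigenvalue $\Go^2$. A solution of this equation which vanishes on an open set
vanishes identically \cite{Aronszajn}. Hence $\CE=i\CH$ on the whole cover.
But $\CE$ is even and $\CH$ is odd under the covering involution, so
$\CE=\CH=0$ outside $K$.

Thus $\CE+i\CH$ is a compactly supported solution of
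$(\curl-\Go)(\CE+i\CH)=i\BJ$. Testing this equation with $\Bb$ yields
\[
0=\int\BJ\cdot\Bb=2\Go\int\eta,
\]
which is a contradiction. The proof of Theorem \ref{mainthm} is complete.
\qed

\section{Proof of Theorem \ref{condthm}}

We attach $\Rbb^3\setminus B$ to $N$ along $\p B$ and repeat the surgery
construction of Section \ref{sec:proof}, which does not involve the metric,
with $R_1=1$. We obtain a map $\widetilde F$ from $\overline B$ to the union
of $N$ and the cylinders $Z_j$, and this map is the identity on $\p B$. Let
$n$ be larger than the bound $L$ for its differential. We take
$F=\widetilde F$ and let $G$ be $B$ without the tori $\p\Sigma_j$ and the
disks $\cos s=0$. Then $\phi$, $\Phi$, $\Phi_m$ and $\Gs$ are defined as
before, and \eqref{similar}--\eqref{commute} hold in $B$.

Let $f\in C^\infty(\p B)$, and let $U$ be harmonic on $N$ with boundary value
$f$. On $Z_j$ we define $U$ to be the harmonic function of $(y_1,y_2)$ which
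equals $U(\gamma_j(\theta))$ at $c(\theta)$. Then $U$ and $*dU$ satisfy
\eqref{match}, and $d*dU=0$ on every piece.

Put $u=U\circ\Phi$. The functions $U\circ\Phi_m$ converge to $u$ in $H^1(B)$,
and $\Phi_m=F_0$ near $\p B$. Hence $u=f$ on $\p B$. For
$\psi\in C^\infty(\overline B)$, \eqref{hodge} and Stokes' theorem give
\beq\label{weak}
\int_B\Gs\nabla u\cdot\nabla\psi
=\lim_{m\to\infty}\int_B d\psi\wedge\Phi_m^*(*dU)
=\int_{\p N}\psi*dU=\langle\Lambda_gf,\psi\rangle .
\eeq
By density, \eqref{weak} holds for all $\psi\in H^1(B)$.

We next show that
\beq\label{energy}
\|\nabla u\|_{L^2(B)}\le C\|f\|_{H^{1/2}(\p B)}.
\eeq
By \eqref{hodge}, $|\nabla u|=n|dU|_g\circ\Phi$. Let $t(\Bx)=1-|\Bx|$. By
\eqref{whitney} we have $|\phi(\Bx)-\Bx|\le t(\Bx)/4$. Fix $t_0>0$ so small
that the collar $t\le2t_0$ does not meet the tubes. If $t(\Bx)\ge t_0$, then
$\Phi(\Bx)$ stays away from $\p N$, and elliptic estimates give
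$|\nabla u(\Bx)|\le C\|f\|_{H^{1/2}}$. In the collar, $U\circ F_0$ solves a
uniformly elliptic equation with smooth coefficients. So for $t(\Bx)<t_0$ the
interior gradient estimate gives
\[
|\nabla u(\Bx)|^2\le\frac{C}{t(\Bx)^3}\int_{|\By-\Bx|<t(\Bx)/2}
|\nabla(U\circ F_0)(\By)|^2\,d\By .
\]
In this integral $t(\By)$ is comparable to $t(\Bx)$. Integrating in $\Bx$ and
using Fubini's theorem, we bound $\int_{t<t_0}|\nabla u|^2$ by
$C\int_N|dU|_g^2$. This proves \eqref{energy}.

For $\Gd>0$, the Lax--Milgram lemma gives a unique $u_\Gd\in H^1(B)$ with
$\nabla\cdot(\Gs+i\Gd)\nabla u_\Gd=0$ and boundary value $f$. By
\eqref{weak}, the difference $e=u_\Gd-u\in H^1_0(B)$ satisfies
\[
\int_B(\Gs+i\Gd)|\nabla e|^2=-i\Gd\int_B\nabla u\cdot\nabla\overline e .
\]
Taking imaginary parts, we get $\|\nabla e\|_{L^2}\le\|\nabla u\|_{L^2}$. Let
$u'$ be constructed from $f'\in C^\infty(\p B)$ as $u$ was from $f$. Applying
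\eqref{weak} to $u'$ with $\psi=u_\Gd$, we find
\[
\langle\Lambda_{\Gs+i\Gd}f,f'\rangle
=\int_B(\Gs+i\Gd)\nabla u_\Gd\cdot\nabla u'
=\langle\Lambda_gf',f\rangle+i\Gd\int_B\nabla u_\Gd\cdot\nabla u'.
\]
The operator $\Lambda_g$ is symmetric, and by \eqref{energy} the last term is
at most $C\Gd\|f\|_{H^{1/2}}\|f'\|_{H^{1/2}}$ in modulus. Since smooth
functions are dense in $H^{1/2}(\p B)$, the theorem follows. \qed

\appendix
\section{Existence of folding maps}

This appendix supplies the maps used on the cubes $Q_m$. The lemma is a
version of Gromov's theorem \cite[\S2.4.11]{Gromov}. We include a proof for
completeness, following Kirchheim's Baire category method \cite{Kirchheim}.

\begin{lem}\label{foldlem}
Let $Q\subset\Rbb^3$ be a closed cube, and let $A$ be a continuous field of
symmetric matrices on $Q$ with $0<A<\BI$. Then there is a Lipschitz map
$\phi:Q\to Q$ such that $\phi(\Bx)=\Bx$ on $\p Q$ and
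\[
\nabla\phi^tA(\phi)\nabla\phi=\BI\qquad\mbox{a.e. in }Q.
\]
\end{lem}

\pf For a Lipschitz map $\phi:Q\to Q$, put $T_\phi=A(\phi)^{1/2}\nabla\phi$,
and let $s_\phi$ be the smallest singular value of $T_\phi$. Let $\mathcal A$
be the set of smooth maps of $Q$ which send the interior into itself, equal
the identity near $\p Q$, and satisfy $\|T_\phi\|<1$ on $Q$ in the operator
norm. This set contains the identity, and its elements have a common
Lipschitz constant.

We first show that every $\phi\in\mathcal A$ is a uniform limit of maps
$\phi'\in\mathcal A$ with
\beq\label{gain}
\int_Q\|\nabla\phi'-\nabla\phi\|\ge\frac18\int_Q(1-s_\phi).
\eeq
Choose $\kappa>0$ with $\|T_\phi\|\le1-\kappa$ on $Q$. Divide $Q$ into small
equal cubes $q_k$ with centers $\Bx_k$, and put $s_k=s_\phi(\Bx_k)$. Let
$\Ba_k$ and $\Bb_k$ be unit left and right singular vectors of
$T_\phi(\Bx_k)$ for the singular value $s_k$. Adding $t\,\Ba_k\otimes\Bb_k$
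to this matrix replaces $s_k$ by $|s_k+t|$ and leaves the other singular
values unchanged. So the norm of the sum is at most $1-\kappa/2$ when
$|t|\le(1-s_k)/2$.

Let $0\le\eta_k\le1$ be smooth, supported in the interior of $q_k$, and equal
to $1$ on at least half of its volume. Define
\[
\phi'(\Bx)=\phi(\Bx)+\sum_k\frac{1-s_k}{2\nu}\,\eta_k(\Bx)
\sin(\nu\,\Bb_k\cdot\Bx)\,A(\phi(\Bx_k))^{-1/2}\Ba_k .
\]
By uniform continuity of $A$ and $\nabla\phi$, we have $\phi'\in\mathcal A$
if the cubes are small enough and $\nu$ is then large enough. Also
$\phi'\to\phi$ uniformly as $\nu\to\infty$. Since $|A^{-1/2}\Ba_k|\ge1$ and
the mean of $|\cos|$ is $2/\pi$,
\[
\liminf_{\nu\to\infty}\int_Q\|\nabla\phi'-\nabla\phi\|
\ge\frac1{2\pi}\sum_k(1-s_k)|q_k| .
\]
The sum is a Riemann sum for $\int_Q(1-s_\phi)>0$, and $2\pi<8$. So
\eqref{gain} holds for small cubes and large $\nu$.

Let $\overline{\mathcal A}$ be the closure of $\mathcal A$ in the uniform
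norm, which is a complete metric space. Extending its elements by the
identity and mollifying them, we see that the map $\phi\mapsto\nabla\phi$
from $\overline{\mathcal A}$ to $L^1(Q)$ is a pointwise limit of continuous
maps. By Baire's theorem it has a point of continuity $\phi$.

Take $\phi_m\in\mathcal A$ converging uniformly to $\phi$, and choose
$\phi_m'\in\mathcal A$ within $1/m$ of $\phi_m$ as in \eqref{gain}. Both
$\nabla\phi_m$ and $\nabla\phi_m'$ converge to $\nabla\phi$ in $L^1$. Hence
$\int_Q(1-s_{\phi_m})\to0$. Since $T_{\phi_m}\to T_\phi$ in $L^1$ and
$\|T_{\phi_m}\|<1$, all singular values of $T_\phi$ equal $1$ almost
everywhere. This is the assertion. \qed

\section{Solvability of the lossy problem}

Here we check the existence statement in Theorem \ref{mainthm} (ii). Unique
continuation may fail for a measurable content, so we use the Fredholm
alternative directly.

Let $\Gamma$ denote convolution with $e^{i\Go|\Bx|}/(4\pi|\Bx|)$. The
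outgoing solution of \eqref{forced} in vacuum is
\[
\CG(\Bp,\Bm)=\big((\Go^2+\nabla\nabla\cdot)\Gamma\Bp+i\Go\curl\Gamma\Bm,\
(\Go^2+\nabla\nabla\cdot)\Gamma\Bm-i\Go\curl\Gamma\Bp\big).
\]
Put $V=\operatorname{diag}(\BGe-\BI,\BGm-\BI)$ and $\Bj=(i\BJ/\Go,0)$. Then
\eqref{maxwell} is equivalent to
\beq\label{LS}
\Bu-\CG V\Bu=\CG\Bj\qquad\mbox{in }L^2(B_{r_e})^6 .
\eeq

Let $\CP$ be the orthogonal projection of $L^2(\Rbb^3)^6$ onto pairs of
gradient fields. The operator $\CG+\CP$ has a weakly singular kernel, so it
is compact on $L^2(B_{r_e})^6$. If $\vartheta<\pi/2$ is close enough to
$\pi/2$, then $e^{-i\vartheta}(I+V)$ has a uniformly positive definite
Hermitian part. The equation $\Bu+\CP V\Bu={\bf f}$ splits into
\[
(I-\CP)\Bu=(I-\CP){\bf f},\qquad \CP(I+V)\Bu=\CP{\bf f},
\]
and so it is uniquely solvable in $L^2(\Rbb^3)^6$ by the Lax--Milgram lemma.
Since $V$ vanishes outside $B_{r_e}$, the operator $I+\CP V$ is also
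invertible on $L^2(B_{r_e})^6$. Thus \eqref{LS} is a Fredholm equation. It is
solvable provided that $\int\Bq\cdot\CG\Bj=0$ whenever $\Bq=V^t\CG^t\Bq$.

We have $\CG^t=S\CG S$ with $S=\operatorname{diag}(\BI,-\BI)$. So for such a
$\Bq$, the field $S\CG^t\Bq$ solves \eqref{maxwell} with zero current in the
medium $(\BGe^t,\BGm^t)$, which is passive. By [U], it vanishes in
$|\Bx|>r_e$, where $\Bj$ is supported. Hence
$\int\Bq\cdot\CG\Bj=\int\CG^t\Bq\cdot\Bj=0$, and \eqref{LS} has a solution.

\begin{thebibliography}{99}
\small

\bibitem{ACKLM} H. Ammari, G. Ciraolo, H. Kang, H. Lee, and G.W. Milton,
Anomalous localized resonance using a folded geometry in three dimensions,
Proc. R. Soc. A 469 (2013), 20130048.

\bibitem{Aronszajn} N. Aronszajn, A unique continuation theorem for solutions
of elliptic partial differential equations or inequalities of second order,
J. Math. Pures Appl. 36 (1957), 235--249.

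\bibitem{BLPS} T. Balehowsky, M. Lassas, P. Pankka, and V. Sirvi\"o,
Transformation optics for the modelling of waves in a universe with
nontrivial topology, arXiv preprint, 2022.

\bibitem{BLZ} G. Bao, H. Liu, and J. Zou, Nearly cloaking the full Maxwell
equations: cloaking active contents with general conducting layers, J. Math.
Pures Appl. 101 (2014), 716--733.

\bibitem{CMW} M. Cassier, G.W. Milton, and A. Welters, Broadband quasistatic
passive cloaking: bounds and limitations in the near-field regime,
arXiv:2601.02169.

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and
Electromagnetic Scattering Theory}, 3rd ed., Springer, 2013.

\bibitem{DMP} B. Dacorogna, P. Marcellini, and E. Paolini,
Lipschitz-continuous local isometric immersions: rigid maps and origami, J.
Math. Pures Appl. 90 (2008), 66--81.

\bibitem{GL} E. Gemida and M. Lim, Cloaking laminate design based on
GPT-vanishing structures, arXiv:2601.17932.

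\bibitem{GT} T. Ghosh and A. Tarikere, Approximate isotropic cloak for the
Maxwell equations, J. Math. Phys. 59 (2018), 051502.

\bibitem{GKLU1} A. Greenleaf, Y. Kurylev, M. Lassas, and G. Uhlmann,
Full-wave invisibility of active devices at all frequencies, Comm. Math.
Phys. 275 (2007), 749--789.

\bibitem{GKLU2} A. Greenleaf, Y. Kurylev, M. Lassas, and G. Uhlmann,
Electromagnetic wormholes via handlebody constructions, Comm. Math. Phys. 281
(2008), 369--385.

\bibitem{GKLU3} A. Greenleaf, Y. Kurylev, M. Lassas, and G. Uhlmann,
Isotropic transformation optics: approximate acoustic and quantum cloaking,
New J. Phys. 10 (2008), 115024.

\bibitem{GLU} A. Greenleaf, M. Lassas, and G. Uhlmann, On nonuniqueness for
Calder\'on's inverse problem, Math. Res. Lett. 10 (2003), 685--693.

\bibitem{Gromov} M. Gromov, \emph{Partial Differential Relations}, Springer,
1986.

\bibitem{GFM} A. Guvendi, C. Furtado, and O. Mustafa, Exact
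transformation-optics representation of the Ellis wormhole and limits of
finite-device scattering emulation, arXiv:2611.15662.

\bibitem{Kirchheim} B. Kirchheim, \emph{Rigidity and Geometry of
Microstructures}, Lecture Note 16, Max Planck Institute for Mathematics in
the Sciences, Leipzig, 2003.

\bibitem{KSS} B. Kirchheim, E. Spadaro, and L. Sz\'ekelyhidi Jr.,
Equidimensional isometric maps, Comment. Math. Helv. 90 (2015), 761--798.

\bibitem{KOVW} R.V. Kohn, D. Onofrei, M.S. Vogelius, and M.I. Weinstein,
Cloaking via change of variables for the Helmholtz equation, Comm. Pure Appl.
Math. 63 (2010), 973--1016.

\bibitem{KLS} Y. Kurylev, M. Lassas, and E. Somersalo, Maxwell's equations
with a polarization independent wave velocity: direct and inverse problems,
J. Math. Pures Appl. 86 (2006), 237--270.

\bibitem{Leonhardt} U. Leonhardt, Optical conformal mapping, Science 312
(2006), 1777--1780.

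\bibitem{LP} U. Leonhardt and T.G. Philbin, General relativity in electrical
engineering, New J. Phys. 8 (2006), 247.

\bibitem{Lickorish} W.B.R. Lickorish, A representation of orientable
combinatorial 3-manifolds, Ann. of Math. 76 (1962), 531--540.

\bibitem{Melrose} R.B. Melrose, \emph{Geometric Scattering Theory}, Cambridge
University Press, 1995.

\bibitem{MNMCJ} G.W. Milton, N.-A.P. Nicorovici, R.C. McPhedran, K.
Cherednichenko, and Z. Jacob, Solutions in folded geometries, and associated
cloaking due to anomalous resonance, New J. Phys. 10 (2008), 115021.

\bibitem{Nguyen15} H.-M. Nguyen, Asymptotic behavior of solutions to the
Helmholtz equations with sign changing coefficients, Trans. Amer. Math. Soc.
367 (2015), 6581--6595.

\bibitem{Nguyen17} H.-M. Nguyen, Cloaking an arbitrary object via anomalous
localized resonance: the cloak is independent of the object, SIAM J. Math.
Anal. 49 (2017), 3208--3232.

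\bibitem{Nguyen19} H.-M. Nguyen, Cloaking property of a plasmonic structure
in doubly complementary media and three-sphere inequalities with partial
data, arXiv:1912.09098.

\bibitem{OLN} T. Ochiai, U. Leonhardt, and J.C. Nacher, A novel design of
dielectric perfect invisibility devices, J. Math. Phys. 49 (2008), 032903.

\bibitem{Palais} R.S. Palais, Extending diffeomorphisms, Proc. Amer. Math.
Soc. 11 (1960), 274--277.

\bibitem{PR} J.B. Pendry and S.A. Ramakrishna, Focusing light using negative
refraction, J. Phys.: Condens. Matter 15 (2003), 6345--6364.

\bibitem{PSS} J.B. Pendry, D. Schurig, and D.R. Smith, Controlling
electromagnetic fields, Science 312 (2006), 1780--1782.

\bibitem{Wallace} A.H. Wallace, Modifications and cobounding manifolds,
Canad. J. Math. 12 (1960), 503--528.

\end{thebibliography}

\end{document}
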